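# Tan's contact of a triplon gas near the quantum critical point: exact results at fixed chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Tan's contact $C$ of three-dimensional lattice bosons in the $\mu VT$ ensemble, exactly to leading order as $\mu,T\to0$. The hopping may be frustrated and may have several minima. The repulsion has finite range and any strength, hard cores included. We prove an asymptotic formula for the grand potential, and Tan's relations for the pair density and the momentum distribution of the Gibbs state. For one band minimum,
$$C/m^2\mu^2\to\tfrac12\big(1+|1-(T/T_c)^3|\big)$$
for every such lattice model. The contact thus falls to half its zero-temperature value at $T_c$, where it has a symmetric kink. For two minima $\pm Q$ we find different laws for the cone and fan states.

## I. Introduction

Tan showed that one coefficient $C$ links the thermodynamics of a gas with short-range forces to its short-distance correlations [1]. His relations extend to bosons [2], and the behavior of $C$ near a phase transition reflects the universality class [3].

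Rakhimov, Abdurakhmonov and Tanatar [4] studied $C$ for the triplons of spin gapped magnets [5], whose chemical potential is fixed by the field. In the Hartree-Fock-Bogoliubov (HFB) approximation they found that $C\approx m^2\mu^2$ at $T=0$, that $C$ is continuous at $T_c$, and that its derivatives jump there. Bhateja, Dupuis and Rançon [6] later obtained the ground-state contact and momentum tail near the Mott transition in a strong-coupling approximation. Other approximate treatments include the Hartree-Fock theory of the magnetization [7] and the ladder theory of magnets with two band minima [8,9].

Rigorous results concern mainly the continuum. Seiringer and Yin [10] obtained the free energy to first order in the scattering length at $T\sim T_c$, and Ref. [11] bounds the next term from above. For hard spheres, recent preprints treat condensation and the ground-state momentum distribution [12]. On a lattice, Mokrzański, Napiórkowski and Wojtkiewicz [13] obtained the leading ground-state energy for positive hopping and on-site repulsion. We know of no earlier proof of the equation of state at $T\sim T_c$ for dilute lattice bosons with general hopping and strong repulsion, or of Tan's relations in that regime.

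Our goal is to prove both, and so to find the leading behavior of $C$ near the quantum critical point (QCP) with no approximation. For an on-site repulsion $U$, the contact can be defined in three ways:

1. By the tail of the momentum distribution, $n_k\simeq C/(2m\varepsilon_k)^2$.
2. By the sweep theorem, $C=2m^2U^2(\partial\Omega/\partial U)_{\mu,T}$, where $\Omega$ is the grand potential per site.
3. By the pair density, $C=m^2U^2\langle a_0^\dagger a_0^\dagger a_0a_0\rangle$.

The last two coincide by the Hellmann-Feynman theorem. We show that, for one band minimum, the first agrees with them. We set $\hbar=k_B=1$, use lattice coordinates, and write $\int_k$ for the Brillouin zone average.

Section II states the general results, Section III evaluates the contact, and Section IV discusses the outcome. The proofs are in Appendices A and B.

## II. Grand potential and triplon density near the QCP

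On a periodic lattice of $V=L^3$ sites, consider
$$\hat H=\sum_k(\varepsilon_k-\mu)a_k^\dagger a_k+\frac12\sum_x\sum_{y\in\mathcal Y}U_y\,a_x^\dagger a_{x+y}^\dagger a_{x+y}a_x . \tag{2.1}$$
For triplons $\mu=g\mu_B(H-H_c)$, and the magnetization is $M=g\mu_B\rho$, where $\rho$ is the density. We make two assumptions.

* The dispersion $\varepsilon_k=\sum_xt_xe^{ikx}\ge0$ is a finite sum, with no condition on the signs or phases of $t_x$. It vanishes only at the "valleys" $Q_1,\dots,Q_J$. There its Hessian is positive definite, with determinant $m_i^{-3}$.
* The set $\mathcal Y=-\mathcal Y$ is finite and contains $0$, and $U_y=U_{-y}>0$. Only $U_0$ may be infinite, which means hard-core bosons.

The lattice model of Ref. [4] has $J=1$ and $\mathcal Y=\{0\}$. The case $U_0=\infty$ covers spin-$\frac12$ XXZ magnets with antiferromagnetic Ising couplings.

For each total momentum $K=Q_i+Q_j$, taken modulo the reciprocal lattice, define matrices indexed by $\mathcal Y$:
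$$G_K(y,y')=\int_k\frac{e^{ik(y-y')}}{D_K(k)},\qquad D_K(k)=\varepsilon_k+\varepsilon_{K-k},\qquad \Gamma_K=(U^{-1}+G_K)^{-1}. \tag{2.2}$$
Here $U$ is diagonal, and $\Gamma_K>0$ is the two-body scattering matrix.

For $\alpha\in\mathbb C^J$ put $\varphi_i=\alpha_i+\xi_i$. The $\xi_i$ are independent circular complex Gaussians with variances $\rho_i=\zeta(3/2)(m_iT/2\pi)^{3/2}$, and $\mathbb E$ denotes the average. Define
$$P_K(y)=\sum_{Q_i+Q_j=K}\varphi_i\varphi_je^{iQ_iy},\qquad s_K=\Gamma_KP_K,\qquad \tilde s_K(k)=\sum_ys_K(y)e^{-iky}, \tag{2.3}$$
$$F(\alpha)=\frac12\sum_K\mathbb E\,(P_K,\Gamma_KP_K)-\mu\,\mathbb E|\varphi|^2. \tag{2.4}$$
The sum $\sum_K|P_K(0)|^2$ is the spatial mean of $|\sum_i\varphi_ie^{iQ_ix}|^4$, so it is at least $|\varphi|^4$. Hence $F$ has a minimum.

The small parameter is $\eta=|\mu|+T^{3/2}$. We consider any sequence with $T>0$, $\eta\to0$ and $L\ge e^{1/T}$. In particular, the thermodynamic limit may be taken first.

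**Theorem 1.** With $\Omega_0=T\int_k\ln(1-e^{-\varepsilon_k/T})$,
$$\Omega=\Omega_0+\min_\alpha F(\alpha)+o(\eta^2). \tag{2.5}$$

**Theorem 2.** Every such sequence has a subsequence with the following properties. The function $\eta^{-2}F(\sqrt\eta\,\cdot)$ converges, and there is a probability measure $\pi$ on the minimizers of its limit. If $\mathbb E$ also averages $\alpha/\sqrt\eta$ over $\pi$, then the Gibbs state satisfies
$$\rho=\mathbb E|\varphi|^2+o(\eta), \tag{2.6}$$
$$U_y^2\langle a_0^\dagger a_y^\dagger a_ya_0\rangle=\sum_K\mathbb E|s_K(y)|^2+o(\eta^2)\qquad(y\in\mathcal Y,\ U_y<\infty), \tag{2.7}$$
$$\frac1V\sum_kp(k)\,\varepsilon_k^2\,n_k=\int_kp(k)\,\varepsilon_k^2\sum_K\frac{\mathbb E|\tilde s_K(k)|^2}{D_K(k)^2}+o(\eta^2) \tag{2.8}$$
for every continuous $p$.

When a right-hand side has the same value for all minimizers, that formula holds along the whole sequence. Equation (2.8) gives $n_k$, at any fixed momentum resolution, everywhere in the zone away from the valleys.

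## III. Tan's contact for a triplon gas

We begin with one valley $Q$, with mass $m$ and thermal density $\rho_T=\zeta(3/2)(mT/2\pi)^{3/2}$. Put $\Gamma=(e^{iQy},\Gamma_{2Q}e^{iQy})\equiv4\pi a/m$. For on-site repulsion, $1/\Gamma=1/U+G$ with $G=G_{2Q}(0,0)$.

As $k\to Q$ we have $\tilde s_{2Q}\to\Gamma\varphi^2$ and $D_{2Q}\simeq2\varepsilon_k$. By Eq. (2.8), the tail coefficient is
$$C=m^2\Gamma^2\,\mathbb E|\varphi|^4=m^2\Gamma^2\big(\rho_0^2+4\rho_0\rho_T+2\rho_T^2\big),\qquad\rho_0=|\alpha|^2, \tag{3.1}$$
up to $o(\eta^2)$. For finite on-site $U$, Eq. (2.7) gives the same value, so the three definitions agree.

Minimizing $F=\frac\Gamma2\mathbb E|\varphi|^4-\mu(\rho_0+\rho_T)$ gives $\rho_0=\max(\mu/\Gamma-2\rho_T,0)$. For $\mu>0$ we therefore introduce
$$T_c=\frac{2\pi}m\Big(\frac{\mu}{2\zeta(3/2)\Gamma}\Big)^{2/3},\qquad\tau=(T/T_c)^{3/2},\qquad C_0=m^2\mu^2 .$$
The equalities in this section hold up to the errors in Theorem 2.

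### A. Normal phase ($T\ge T_c$)

Here $\rho_0=0$, so
$$\rho=\frac{\mu}{2\Gamma}\tau,\qquad C=\tfrac12C_0\tau^2. \tag{3.2}$$

### B. Condensed phase ($T<T_c$)

Now $\rho_0=(\mu/\Gamma)(1-\tau)$, and
$$\rho=\frac\mu\Gamma\Big(1-\frac\tau2\Big),\qquad C=C_0\Big(1-\frac{\tau^2}2\Big). \tag{3.3}$$

### C. Contact near the critical temperature

Combining the two phases gives our main physical result.

**Corollary.** For one valley and $\mu>0$, as $\mu,T\to0$ at any ratio $T/T_c$,
$$C=\frac{m^2\mu^2}{2}\Big(1+\big|1-(T/T_c)^3\big|\Big)\,\big(1+o(1)\big). \tag{3.4}$$

The curve does not depend on the hopping or the interaction. Its minimum is $C_0/2$, at $T=T_c$. Since the convergence is uniform, the minimum of the exact $C(T)$ on any interval $0<T\le bT_c$ with $b>1$ lies at $T_c(1+o(1))$. Any jump of $C$ there is $o(C_0)$.

The limiting curve has the following one-sided slopes at $T_c$.

| | below $T_c$ | above $T_c$ |
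|---|---|---|
| $(T_c/C_0)\,\partial C/\partial T$ | $-3/2$ | $+3/2$ |
| $(\mu/C_0)\,\partial C/\partial\mu$ | $2$ | $0$ |

These are limits of difference quotients over fixed relative intervals, which are shrunk after $\eta\to0$. They are not derivatives taken exactly at the transition at fixed field.

### D. Low temperatures and the quantum phase transition

In terms of the scattering length, Eqs. (3.2) and (3.3) read
$$C=\begin{cases}m^2\mu^2-\frac4\pi\zeta(3/2)^2a^2(mT)^3,&\mu\ge2\Gamma\rho_T,\\[2pt] \frac4\pi\zeta(3/2)^2a^2(mT)^3,&\mu\le2\Gamma\rho_T .\end{cases} \tag{3.5}$$
The formula $C=m^2\mu^2$ is thus asymptotically exact for $T\ll T_c$, even for hard cores. At the critical field, $C\propto T^3$.

### E. Two valleys

Take on-site repulsion and an even dispersion with valleys $\pm Q$, where $4Q$ is not a reciprocal lattice vector. The channels are $K=0$ and $K=\pm2Q$. Write $\Gamma_1=\Gamma_{\pm2Q}$ and $\gamma=\Gamma_0/\Gamma_1$.

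The inequality $4/(u+v)\le1/u+1/v$ gives $G_{2Q}\le G_0$. Equality would make $3Q$ a zero of $\varepsilon$, which is excluded. Hence $0<\gamma<1$.

With $x_\pm=|\alpha_\pm|^2$, Wick's theorem gives
$$\mathbb E|P_{\pm2Q}|^2=x_\pm^2+4x_\pm\rho_T+2\rho_T^2,\qquad\mathbb E|P_0|^2=4(x_++\rho_T)(x_-+\rho_T).$$
Define $\tau=(T/T_c)^{3/2}=2(\Gamma_0+\Gamma_1)\rho_T/\mu$. Up to a constant,
$$F=\tfrac12\Gamma_1(x_++x_-)^2+(2\Gamma_0-\Gamma_1)x_+x_--\mu(1-\tau)(x_++x_-).$$
For $\tau\ge1$ the minimizer is $x_\pm=0$. For $\tau<1$ there are two cases.

* If $\gamma>\frac12$, one valley is occupied, with $x=\mu(1-\tau)/\Gamma_1$ (the cone).
* If $\gamma<\frac12$, then $x_+=x_-=\mu(1-\tau)/(\Gamma_1+2\Gamma_0)$ (the fan).

This is the criterion of ladder theory [8].

We use definitions 2 and 3 for the contact. Equation (2.7) gives $C=m^2\sum_K\Gamma_K^2\,\mathbb E|P_K|^2$, and we keep this expression for hard cores. Then $C=C_0c_2\tau^2$ for $\tau\ge1$, and
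$$C/C_0=c_0(1-\tau)^2+2c_1\tau(1-\tau)+c_2\tau^2\qquad(\tau\le1), \tag{3.6}$$
with the following coefficients.

| | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| cone | $1$ | $\frac{1+\gamma^2}{1+\gamma}$ | $\frac{1+\gamma^2}{(1+\gamma)^2}$ |
| fan | $\frac{2(1+2\gamma^2)}{(1+2\gamma)^2}$ | $\frac{2(1+\gamma^2)}{(1+\gamma)(1+2\gamma)}$ | $\frac{1+\gamma^2}{(1+\gamma)^2}$ |

In the cone state, $C/C_0=1-\frac{2\gamma(1-\gamma)}{1+\gamma}\tau+O(\tau^2)$. The limiting curve therefore starts as $T^{3/2}$ instead of $T^3$. On passing from cone to fan at $\gamma=\frac12$, the zero-temperature contact jumps from $C_0$ to $\frac34C_0$.

## IV. Discussion and conclusion

For one valley, Eq. (3.1) is the familiar mean-field expression $(4\pi a)^2(2\rho^2-\rho_0^2)$ [14], and the density is that of Ref. [7] with $\Gamma$ as the coupling. We have proved that these forms are asymptotically exact for the strongly interacting lattice gas. Theorem 1 extends the Seiringer-Yin formula to lattices and to several valleys. Theorem 2 adds the pair density and the momentum distribution.

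The results confirm two findings of Ref. [4]: the value $m^2\mu^2$, and the minimum of $C$ at the transition. They also show that the HFB equations used there are not asymptotically exact if $U$ is the bare repulsion. At $T=0$ and small $\mu$, those equations give an anomalous density $-G\mu_{\rm eff}$ and $\mu_{\rm eff}=\mu/(1+2UG)$. Their density $(\mu+\mu_{\rm eff})/2U$ is then smaller than the exact $\mu/\Gamma$ by a factor $1+2UG$. Their $T_c$ is smaller than that of Eq. (3.4) by a factor $(1+UG)^{2/3}$.

For one valley, the contact follows from the magnetization with no fitted interaction. Let $M_0$ be the magnetization at $T\to0$ in the same field. Then
$$C/C_0=1-2(1-M/M_0)^2\quad(T\le T_c),\qquad C/C_0=2(M/M_0)^2\quad(T\ge T_c).$$
This can be compared with the tail of $n_k$, which is accessible through the spin structure factor, as noted in Ref. [6].

The theorems give no rate of convergence. They do not resolve the fluctuation region, where three-dimensional XY behavior is expected to round the kink. They also do not prove long-range order: $T_c$ is the position of the kink in the limiting equation of state, and "condensed" means $\alpha\ne0$.

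## Appendix A: Upper bound on the grand potential

In both appendices we pass to a subsequence on which $\mu/\eta\to\hat\mu$ and $T/\eta^{2/3}$ converges. Every finite-size error, including the replacement of sums by integrals, is at most a power of $1/T$ divided by $L$, and is negligible. We write $\hat H_0$ for the kinetic energy, $\hat N$ for the particle number and $S$ for the entropy.

The trial state is obtained from an ideal gas by changing it only in small blocks that contain at least two particles.

**1. The ideal gas.** Let $\omega_0$ be the free Gibbs state at chemical potential $-\eta$, with occupations $n^0_k$. Rescaling $k-Q_i$ by $\sqrt T$ shows that, for fixed $x$,
$$\int_ke^{ikx}n_k^0=\sum_i\rho_ie^{iQ_ix}+o(\eta).$$
The density is $\sum_i\rho_i+o(\eta)$ for every chemical potential in $[-\eta,0)$. Integrating it over this interval gives
$$\langle\hat H_0\rangle_{\omega_0}-TS(\omega_0)=V\big(\Omega_0+o(\eta^2)\big). \tag{A.1}$$

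Let $\alpha=O(\sqrt\eta)$ minimize $F$. Displace $\omega_0$ by the function $\sum_i\alpha_ie^{iQ_ix}$ on $\{0,\dots,L-1\}^3$. The entropy is unchanged, and the kinetic energy changes by $O(L^2)$.

The new state is a mixture of coherent states $|\Phi\rangle$, where $\Phi$ is a Gaussian field. On any block of fixed size, $\Phi/\sqrt\eta$ has asymptotically the mean and covariance of $\sum_i\varphi_ie^{iQ_ix}/\sqrt\eta$. Since $\varepsilon_{Q_i}=0$, we have $\mathbb E|(\varepsilon\Phi)(x)|^2=o(\eta)$ away from the boundary of the box.

**2. The scattered wave.** Choose real polynomials $f_K$ in $D_K$ such that $f_K$ and $D_Kf_K^2$ are both close to $1/D_K$ in $L^1$. Uniform approximations of $1/(D_K+\delta)$ with small $\delta$ do this. In this appendix, $s_K$ is computed from Eqs. (2.2) and (2.3) with $f_K$ in place of $1/D_K$.

The map $u(y)\mapsto e^{iKy}u(-y)$ fixes $P_K$ and commutes with $U$ and $G_K$. Therefore
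$$s_K(y)=e^{iKy}s_K(-y),\qquad\tilde s_K(k)=\tilde s_K(K-k). \tag{A.2}$$
For $\Phi=\sum_i\varphi_ie^{iQ_ix}$, define
$$R(z+y,z)=\sum_Ke^{iKz}\int_kf_K\,\tilde s_K\,e^{iky}.$$
This function is symmetric in its two arguments, has finite range in $y$, and is linear in $\Phi\otimes\Phi$. By the definition of $s_K$,
$$(\Phi\otimes\Phi-R)(z+y,z)=\sum_Ke^{iKz}s_K(y)/U_y\qquad(y\in\mathcal Y). \tag{A.3}$$

**3. A local channel.** Divide the lattice into cubes of a fixed large side $l$. The $O(L^2)$ leftover sites are emptied, at a cost $O(L^2)$.

In one cube, let $\mathcal V$ be the span of the products $\Phi\otimes\Phi$ of valley waves. Distinct plane waves are nearly orthogonal, and $R$ has $O(l^3)$ nonzero entries. So the map $\Phi\otimes\Phi\mapsto R$ has norm $\varrho=O(l^{-3/2})$ on $\mathcal V$.

Define a contraction $\Theta$ on the Fock space of the cube as follows.

* It is the identity on states with at most one particle.
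* On $\mathcal V$ it sends $\Phi\otimes\Phi$ to $(\Phi\otimes\Phi-R)/(1+\varrho)$.
* It vanishes on the orthogonal complement of these states.

By Eq. (A.3), its range respects the hard core if $U_0=\infty$. In each cube, apply the isometry
$$\psi\mapsto\Theta\psi\otimes|0\rangle+|0\rangle\otimes(1-\Theta^\dagger\Theta)^{1/2}\psi ,$$
and trace out the second factor. This defines the trial state.

The discarded factor has $l^3$ modes. Its mean particle number is at most the mean of $\hat N(\hat N-1)$ in the cube, which is $O(\eta^2)$. Its entropy is therefore $O(\eta^2\ln(1/\eta))$. By subadditivity, $TS/V$ decreases by at most $O(T\eta^2\ln(1/\eta))=o(\eta^2)$.

**4. The energy.** A coherent state is a product over cubes, and so is its image. In each cube write
$$\Theta(\Phi\otimes\Phi)=\Phi\otimes\Phi+W,\qquad w(x)=\sum_z\bar\Phi(z)W(x,z),$$
and set $W(x,z)=0$ for points in different cubes.

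Up to a multiple of the vacuum projector, the image in a cube is $e^{-\|\Phi\|^2}|v\rangle\langle v|$, with $v=1\oplus\Phi\oplus(\Phi\otimes\Phi+W)/\sqrt2$. Expanding in $\Phi$ gives $\langle a_x\rangle=\Phi(x)+w(x)$ up to fifth order. For $x,x'$ in the same or in different cubes,
$$\langle a_x^\dagger a_{x'}\rangle=\bar\Phi(x)\Phi(x')+\bar\Phi(x)w(x')+\bar w(x)\Phi(x')+\sum_z\bar W(x,z)W(x',z),$$
with a remainder whose Gaussian mean is $O(\eta^3)$. The density is thus $\mathbb E|\varphi|^2+o(\eta)$, and the kinetic energy is
$$\mathbb E\Big[(\Phi,\varepsilon\Phi)+2\,{\rm Re}(\varepsilon\Phi,w)+\sum_z\big(W(\cdot,z),\varepsilon W(\cdot,z)\big)\Big]+O(V\eta^3).$$

The first term is covered by Eq. (A.1). The second is $V\,o(\eta^2)$ by the Cauchy-Schwarz inequality. In each cube the third is a fixed quartic form, so we may replace $\Phi$ by $\sum_i\varphi_ie^{iQ_ix}$ at a cost $o(\eta^2)$. Then $W=-(\varrho\,\Phi\otimes\Phi+R)/(1+\varrho)$.

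The part $\varrho\,\Phi\otimes\Phi$ has kinetic energy only at the surface of the cube, of size $O(\varrho^2l^5)|\varphi|^4=O(l^2)|\varphi|^4$. For $R$, the sum over $z$ removes the terms with $K\ne K'$ up to $O(l^2)|\varphi|^4$. By Eq. (A.2), what remains is
$$l^3\sum_K\int_k\varepsilon_kf_K^2|\tilde s_K|^2=\frac{l^3}2\sum_K\int_kD_Kf_K^2|\tilde s_K|^2 .$$
The cross term between the two parts is $O(l^{5/2})|\varphi|^4$.

By Eq. (A.3), the interaction inside a cube is at most $\frac{l^3}2\sum_K(s_K,U^{-1}s_K)+O(l^2)|\varphi|^4$. Pairs in different cubes contribute another $O(l^2)|\varphi|^4$.

Now let $\eta\to0$, then $l\to\infty$, then $f_K\to1/D_K$. The quartic terms per site add up to $\frac12\sum_K\mathbb E(P_K,\Gamma_KP_K)$. The Gibbs variational principle gives
$$\Omega\le\Omega_0+\min F+o(\eta^2). \tag{A.4}$$

## Appendix B: Lower bound and Tan's relations

Comparing the Gibbs state with an ideal gas through relative entropy, after treating the lowest modes classically, is an idea of Seiringer [10]. Completing a square to extract the scattering energy is also an established device [15]. We use two published inequalities.

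* Relative entropy does not increase under a measurement [16].
* Talagrand's inequality [17]: let $q'$ be the law of independent circular complex Gaussians $z'_k$ with variances $\sigma_k$. Then any law $q$ has a coupling to $q'$ with $\sum_k\mathbb E|z_k-z_k'|^2/\sigma_k\le S(q\|q')$.

**Notation.** Let $\omega$ be the Gibbs state, $I$ its interaction energy per site, and $\|B\|_\omega=\langle B^\dagger B\rangle^{1/2}$. Let $\mathcal T_x$ denote translation, under which $\omega$ is invariant. Put $a[u]=V^{-1/2}\sum_ku(k)a_k$. A subscript $y$ on such a field means its translate by $y$.

Let $d(k)$ be the distance to the nearest valley, so that $\varepsilon_k$ is comparable to $d(k)^2$. Let $\rho_{>r}=V^{-1}\sum_{d(k)>r}n_k$.

Fix an integer $\lambda\ge1$ and put $\kappa=\lambda\eta^{1/3}$. Suppose the ball $\mathcal B_i=\{|k-Q_i|\le\kappa\}$ contains $V\nu_i$ momenta. Then $\nu_i/\eta\to\hat\nu=\lambda^3/6\pi^2$. With $\nu=\sum_i\nu_i$, define
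$$b_i=(V\nu_i)^{-1/2}\sum_{k\in\mathcal B_i}a_k,\qquad A=\sum_i\sqrt{\nu_i}\,b_i=\sqrt\nu\,b,\qquad\mathcal N=\sum_ib_i^\dagger b_i,\qquad n=b^\dagger b .$$
Constants implied by $\lesssim$ do not depend on $\lambda$, or on the cutoff $\delta$ introduced below. Terms written $o(\cdot)$ may depend on both.

**1. A pair estimate.** Put $X=TS(\omega\|\omega_0)/V+I$. This equals $\Omega+(\mu+\eta)\rho$ minus the grand potential of $\omega_0$. By Eq. (A.4),
$$X\lesssim\eta(\eta+\rho). \tag{B.1}$$
Apply the Gibbs principle to the free dispersion $\varepsilon_k+\eta-\frac12\varepsilon_k1_{d>r}$. It gives
$$\frac1{2V}\sum_{d>r}\varepsilon_kn_k\le X+\frac TV\sum_{d>r}\big|\ln(1-e^{-\varepsilon_k/2T})\big|.$$
Hence, for $r\ge\eta^{1/3}$ and some $c>0$,
$$\rho_{>r}\lesssim X/r^2+\eta\,e^{-cr^2/\eta^{2/3}}. \tag{B.2}$$

Let $B$ be a bounded operator on the modes $b_i$ that lowers $\mathcal N$ by two. If $|u|\le1$ and $u$ is supported in $d\le r$, with $r\ge\kappa$, then
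$$\|a[u]^\dagger B\|_\omega\lesssim r^{3/2}\|B\|_\omega+\rho^{1/2}\|B\|. \tag{B.3}$$
To see this, split $u$ into its averages over the balls $\mathcal B_i$ and a remainder $u'$. The first part contributes at most a constant times $\nu\langle B^\dagger(\mathcal N+1)B\rangle\lesssim\|B\|^2\rho$ to the squared norm. The field $a[u']$ commutes with $B$ and $B^\dagger$. So the second part contributes $\|Ba[u']\|_\omega^2+O(r^3)\|B\|_\omega^2$.

Now let $\ell=a[u]$, where $0\le u\le1$, $u=1$ for $d\le\kappa$, and $u=0$ for $d>r$. Put $r_j=2^j\kappa$, and let $\ell^{(j)}$ be the part of $\ell$ with $d\le r_j$. With $\Delta=\ell^{(j+1)}-\ell^{(j)}$,
$$\ell_y^{(j+1)}\ell^{(j+1)}-\ell^{(j)}_y\ell^{(j)}=\ell_y^{(j+1)}\Delta+\ell^{(j)}\Delta_y .$$
Use the Cauchy-Schwarz inequality, Eq. (B.3) and $\|\Delta\|_\omega^2\le\rho_{>r_j}$. Summing over $j$ with Eq. (B.2) gives
$$|\langle B^\dagger(\ell_y\ell-A_yA)\rangle|\lesssim\|B\|_\omega\big(\sqrt{rX}+\eta e^{-c\lambda^2}\big)+\|B\|\sqrt\rho\,\big(\sqrt X/\kappa+\sqrt\eta\,e^{-c\lambda^2}\big). \tag{B.4}$$

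**2. A priori bounds.** Take $\ell=a_0$, $y=0$ and $B=b^2[n(n-1)]^{-1/2}$, with $B=0$ on $n\le1$. Write $n_2=n1_{n\ge2}$. Then
$$\|B\|=1,\qquad\|B\|_\omega^2\le\min(1,\langle n_2\rangle),\qquad B^\dagger A^2\ge\nu n_2/2 .$$
Also $|\langle B^\dagger a_0^2\rangle|\lesssim\|B\|_\omega\sqrt X$. Equation (B.4) therefore gives
$$\nu\langle n_2\rangle\lesssim\|B\|_\omega(\sqrt X+\eta)+\sqrt\rho\,\big(\sqrt X/\kappa+\sqrt\eta\,e^{-c\lambda^2}\big).$$

Moreover $\rho=\nu\langle n\rangle+\rho_{>\kappa}\le\nu+\nu\langle n_2\rangle+\rho_{>\kappa}$. For $\lambda=1$, Eqs. (B.1) and (B.2) then yield $\rho\lesssim\eta+\sqrt{\eta\rho}+\eta^{1/6}\rho$. This bounds $\rho$ and $X$. Returning to general $\lambda$, we conclude that
$$\rho\lesssim\eta,\qquad X\lesssim\eta^2,\qquad\limsup\langle n_2\rangle\lesssim\lambda^{-6}. \tag{B.5}$$
We may assume that $\rho/\eta\to\hat\rho$.

**3. The state of the modes $b_i$.** Let $\omega'$ be the free Gibbs state at chemical potential $-\eta$ and temperature $T'=\max(T,\eta^{4/5})$. Let $Z'$ be its partition function. We claim that
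$$S(\omega\|\omega')\lesssim V\eta^{6/5}.$$
If $T'=T$, this follows from Eq. (B.5). Otherwise, $S(\omega)\ge0$ gives $S(\omega\|\omega')\le VX/T'+\ln Z'$, and $\ln Z'\lesssim VT'^{3/2}$.

Measure all modes in the coherent-state basis, with outcomes $z_k$. For $\omega'$ these are independent Gaussians with variances $\sigma_k=(1-e^{-(\varepsilon_k+\eta)/T'})^{-1}$.

Condition on the infrared outcomes, those with $d(k)\le\eta^{2/5}$. By the chain rule, the mean conditional relative entropy of the other outcomes is $\lesssim V\eta^{6/5}$. For those modes $\sigma_k\lesssim\eta^{-2/15}$. Apply Talagrand's inequality to each conditional law. This produces Gaussians $z'_k$ with variances $\sigma_k$, independent of the infrared outcomes, such that
$$\frac1V\sum_{d>\eta^{2/5}}\mathbb E|z_k-z'_k|^2\lesssim\eta^{16/15}=o(\eta).$$

Consider $\zeta_i=(V\nu_i)^{-1/2}\sum_{\mathcal B_i}e^{ikx}z_k$. For every $x$, the law of $\zeta$ is the Husimi distribution of the reduced state of the modes $b_i$. By Parseval's identity, there is an $x$ at which replacing $z_k$ by $z_k'$ outside the infrared region changes $\zeta$ by $o(1)$ in mean square.

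Up to this error, $\zeta$ is an infrared part plus independent Gaussians. Their variances tend to $1+\rho_{i,\lambda}/\hat\nu$. Here $\rho_{i,\lambda}$ is the limiting thermal density in $\mathcal B_i$, in units of $\eta$, and it increases to $\lim\rho_i/\eta$ as $\lambda\to\infty$.

From now on we measure $\alpha$ and $\varphi$ in units of $\sqrt\eta$, and $F$ denotes the limit of $\eta^{-2}F$. Since $\langle\mathcal N\rangle\lesssim\lambda^{-3}$, we can choose a subsequence on which, for every $\lambda$, both the reduced state (in trace norm) and the law of the infrared part converge. A state is determined by its Husimi distribution. Hence the limiting state is the mixture of coherent states
$$\mathbb E_\lambda\,\big|\varphi/\sqrt{\hat\nu}\big\rangle\big\langle\varphi/\sqrt{\hat\nu}\big|,\qquad\varphi=\alpha+\xi . \tag{B.6}$$
Here $\xi_i$ is Gaussian with variance $\rho_{i,\lambda}$ and is independent of $\alpha$. The law $\pi_\lambda$ of $\alpha$ satisfies $\mathbb E_\lambda|\alpha|^2\lesssim1$.

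**4. Slow variation.** Fix $x$. The operator $e^{-iQ_ix}\mathcal T_xb_i-b_i$ has coefficients bounded by $\kappa|x|(V\nu_i)^{-1/2}$. So it and its adjoint tend to zero in $\|\cdot\|_\omega$. By the Weyl relations, translating a Weyl operator of the $b_i$ then has the same effect as the substitution $b_i\to e^{iQ_ix}b_i$, up to $o(1)$ in $\|\cdot\|_\omega$. In particular, the law of $\varphi$ in Eq. (B.6) is invariant under $\varphi_i\to e^{iQ_ix}\varphi_i$.

Let $\Pi$ project on $\mathcal N=0$. Let $\hat P_K(y)$ be $P_K(y)$ with $\varphi_i$ replaced by $\sqrt{\nu_i}\,b_i$, and define
$$B_K=\Pi\hat P_K,\qquad S_K=\Gamma_KB_K,\qquad\|S_K(y)\|\lesssim\lambda^3\eta .$$
These operators involve finitely many number states, so each is an integral of Weyl operators against a Schwartz function. Dominated convergence gives
$$\|\mathcal T_xB_K(y)-e^{iKx}B_K(y)\|_\omega=o(\eta), \tag{B.7}$$
and the same holds for $S_K$. By translation invariance, $\langle B_K(y)^\dagger B_{K'}(y')\rangle=o(\eta^2)$ for $K\ne K'$. By Eq. (B.6),
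$$\eta^{-2}\langle B_K^\dagger\Gamma_KB_K\rangle\to\mathbb E_\lambda\big[(P_K,\Gamma_KP_K)\,e^{-|\varphi|^2/\hat\nu}\big]. \tag{B.8}$$
Sums over $\mathcal Y$ are understood in such products.

**5. The scattering energy.** Fix a small $\delta>0$. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $d\le\delta$ and to $1$ for $d\ge2\delta$. Put $h=a[\chi]$. For small $\eta$, fields containing the factor $\chi$ commute with the $b_i$ and $b_i^\dagger$. By Eq. (B.2), $\|h\|_\omega\lesssim\eta/\delta$.

The form $\mathcal E(O,O')=\sum_xt_x\langle O^\dagger\mathcal T_xO'\rangle$ is nonnegative, because $\varepsilon\ge0$. It satisfies $\mathcal E(h,h)=V^{-1}\sum_k\chi^2\varepsilon_kn_k$.

Let $f_K$ now be a smooth real function of $D_K$ that equals $1/D_K$ on the support of $\chi$. Define
$$Z=\sum_{K,y}S_K(y)\,a[\chi f_Ke^{iky}]^\dagger,\qquad\Lambda_K(u,v)=\sum_y\big\langle S_K(y)^\dagger\,a[\chi ue^{iky}]\,a[\chi v]\big\rangle .$$
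Then $\mathcal E(Z,h)=\sum_K\Lambda_K(f_K,\varepsilon)$. Below, $\simeq$ means equality up to $o(\eta^2)$.

For any bounded operator $O$ on the modes with $d\le\kappa$, and bounded $u,v$,
$$|\langle O^\dagger a[\chi u]a[\chi v]\rangle|\lesssim(\|O\|_\omega+\sqrt\rho\,\|O\|)\,\eta/\delta .$$
Apply this to the difference in Eq. (B.7). By translation invariance, a factor $e^{ikx}$ in $v$ can be moved to $u$, where it becomes $e^{i(K-k)x}$. The error is $o(\eta^2)$ for each $x$ and $O(\eta^2)$ uniformly in $x$. Expanding a smooth $v$ in its Fourier series, we get
$$\Lambda_K(u,v)\simeq\Lambda_K\big(u\,v(K-\cdot),1\big),\qquad\Lambda_K(u,v)\simeq\Lambda_K(v,u).$$
The second relation follows by moving $e^{iky}$ and using the symmetry (A.2), which $S_K$ shares. Since $f_K(k)=f_K(K-k)$, we obtain $2\Lambda_K(f_K,\varepsilon)\simeq\Lambda_K(f_KD_K,1)=\Lambda_K(1,1)$. With $S=\sum_KS_K$, this says
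$$2\,\mathcal E(Z,h)\simeq\sum_y\langle S(y)^\dagger h_yh\rangle .$$

In $\mathcal E(Z,Z)$, put the high-momentum fields in normal order. The normal-ordered part is $O(\eta^3)$. By Eq. (B.7), the commutator gives
$$\mathcal E(Z,Z)\simeq\sum_K\int_k\chi^2f_K^2\,\varepsilon_{K-k}\,\|\tilde S_K(k)\|_\omega^2\le\frac12\sum_K\langle S_K^\dagger G_KS_K\rangle ,$$
where the inequality uses $\tilde S_K(k)=\tilde S_K(K-k)$.

We now add the inequalities $\mathcal E(h+Z,h+Z)\ge0$ and
$$\frac{U_y}2\|a_ya_0\|_\omega^2\ge{\rm Re}\langle S(y)^\dagger a_ya_0\rangle-\frac{\|S(y)\|_\omega^2}{2U_y}.$$
For a hard core, both sides of the latter are zero. Using $U^{-1}+G_K=\Gamma_K^{-1}$, we find
$$\mathcal E(h,h)+I\ge{\rm Re}\sum_y\langle S(y)^\dagger(a_ya_0-h_yh)\rangle-\frac12\sum_K\langle B_K^\dagger\Gamma_KB_K\rangle-o(\eta^2).$$

With $\ell=a_0-h$, we have $a_ya_0-h_yh=\ell_y\ell+\ell_yh+\ell h_y$. By Eqs. (B.3) and (B.4), replacing this by $A_yA$ costs at most a constant times $\lambda^3(\sqrt\delta+e^{-c\lambda^2})\eta^2$, plus $o(\eta^2)$. Replacing $A_yA$ by $\sum_K\hat P_K(y)$ costs $O(\kappa\eta^2)$. Finally, $S^\dagger=S^\dagger\Pi$, so $\langle S^\dagger\sum_K\hat P_K\rangle\simeq\sum_K\langle B_K^\dagger\Gamma_KB_K\rangle$. Therefore
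$$\mathcal E(h,h)+I\ge\frac12\sum_K\langle B_K^\dagger\Gamma_KB_K\rangle-O\big(\lambda^3(\sqrt\delta+e^{-c\lambda^2})\big)\eta^2-o(\eta^2). \tag{B.9}$$

**6. Proof of Theorem 1.** Apply the Gibbs principle to the free dispersion $\varepsilon_k[1-(1-\eta^{1/3})\chi^2]+\eta^2$. Its grand potential is at least $\Omega_0$ minus an exponentially small term, because $T\le\eta^{2/3}$. Since $\mathcal E(h,h)=O(\eta^2)$,
$$\big(\langle\hat H_0\rangle-TS(\omega)\big)/V\ge\Omega_0+\mathcal E(h,h)-o(\eta^2). \tag{B.10}$$
Combine Eqs. (B.8)–(B.10), let $\eta\to0$, and then let $\delta\to0$. This gives
$$\liminf\frac{\Omega-\Omega_0}{\eta^2}\ge\frac12\sum_K\mathbb E_\lambda\big[(P_K,\Gamma_KP_K)e^{-|\varphi|^2/\hat\nu}\big]-\hat\mu\hat\rho-O(\lambda^3e^{-c\lambda^2}). \tag{B.11}$$
The laws $\pi_\lambda$ are tight. Let $\pi$ be a weak limit along a sequence $\lambda\to\infty$, and let $\mathbb E$ include the average over $\pi$. By Fatou's lemma, the lower limit of the first term is at least $\frac12\sum_K\mathbb E(P_K,\Gamma_KP_K)$.

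It remains to identify $\hat\rho$. Put $\sigma=|\sum_i\varphi_i|^2$. In the state (B.6), $n$ is a Poisson variable with random mean $\sigma/J\hat\nu$. The bound $\langle n_2\rangle\lesssim\lambda^{-6}$ passes to this state by lower semicontinuity, and gives
$$\mathbb E_\lambda\min(\sigma^2,\lambda^3\sigma)\lesssim1 .$$
So $\sigma$ is uniformly integrable as $\lambda\to\infty$.

Next, $\langle n\rangle={\rm Prob}(n=1)+\langle n_2\rangle$, and the probability converges as $\eta\to0$. Together with Eq. (B.2), this gives $|\hat\rho-\mathbb E_\lambda\sigma|\lesssim\lambda^{-3}$. Hence $\hat\rho=\mathbb E\sigma$. The phase invariance of step 4 survives the limit, and averaging over $x$ gives
$$\hat\rho=\mathbb E|\varphi|^2. \tag{B.12}$$

Equation (B.11) thus becomes
$$\liminf\eta^{-2}(\Omega-\Omega_0)\ge\int F\,d\pi\ge\min F .$$
Every sequence has a subsequence with this property. Together with Eq. (A.4), this proves Theorem 1. It also shows that $\pi$ is carried by the minimizers of $F$.

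**7. Proof of Theorem 2.** Equation (2.6) is Eq. (B.12). For the other two statements, keep the state $\omega$ fixed and perturb the Hamiltonian with a small real parameter $\theta$. We use either of
$$U_{\pm y}\to U_{\pm y}+\theta\quad(U_y<\infty),\qquad\varepsilon\to\varepsilon+\theta p\,\varepsilon^2,$$
where $p$ is a real trigonometric polynomial. The valleys and masses are unchanged, and $\Omega_0$ changes by $O(T^{7/2})=o(\eta^2)$.

The bounds (B.2)–(B.5), the states (B.6) and the measure $\pi$ concern $\omega$ alone. Steps 5 and 6 use only these facts, so they apply to the perturbed Hamiltonian $\hat H_\theta$. Write $(\langle\hat H_\theta\rangle-TS(\omega))/V=\Omega+\theta N_*$, and let $F_\theta$ be the function (2.4) with the perturbed $\Gamma_K$. Then
$$\liminf\eta^{-2}(\Omega+\theta N_*-\Omega_0)\ge\int F_\theta\,d\pi ,$$
and at $\theta=0$ the limit exists and equality holds. The support of $\pi$ is compact. Dividing by $\theta$ and letting $\theta\to0$ from both sides gives
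$$\eta^{-2}N_*\to\int\partial_\theta F_\theta\big|_{\theta=0}\,d\pi .$$

Finally, $\partial_\theta\Gamma_K=-\Gamma_K\,\partial_\theta(U^{-1}+G_K)\,\Gamma_K$. For the first perturbation, this yields Eq. (2.7). For the second, with the symmetry (A.2), it yields Eq. (2.8) for trigonometric polynomials. The case $p=1$ bounds the total mass of $\eta^{-2}\varepsilon_k^2n_k$, so uniform approximation extends Eq. (2.8) to all continuous $p$. ∎
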